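\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathbf{B}_2^n}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Iterated floating bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Floating body, homothety conjecture, ellipsoid, affine reflection, log-concave density.}

\begin{abstract}
We prove that the iterated floating bodies of a centrally symmetric planar convex body, taken at any fixed density, converge after rescaling to an ellipse. In higher dimensions we prove convergence to ellipsoids for classes of bodies that depend on arbitrarily many variables. The homothety conjecture follows for all these bodies, even with homotheties replaced by affine maps.

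\vskip 2mm \noindent
{\em 2020 Mathematics Subject Classification:} 52A20, 52A10, 52A38.
\end{abstract}

\maketitle

\section{Introduction}

Floating bodies go back to Dupin. Their convex version, due to B\'ar\'any and Larman \cite{BL} and to Sch\"utt and Werner \cite{SW1}, is what remains of a convex body $K\subset\R^n$ when all caps of volume $\delta\,\vol_n(K)$ are removed. We denote it by $\F K$. As $\delta\to0^+$, the volume that is lost recovers the affine surface area of $K$ \cite{SW1}. Similar formulas hold for Ulam floating bodies \cite{HSW}, for floating functions \cite{LSW} and for the Ulam floating functions of Liu, Werner, Ye and Zhang \cite{LWYZ}.

Much less is known when $\delta$ is fixed. The central question is the {\em homothety conjecture} of Sch\"utt and Werner \cite{SW2}: if $\F K$ is homothetic to $K$, then $K$ is an ellipsoid. It holds when $\delta$ is smaller than a number depending on $K$, and for the unit balls of $\ell_p^n$ \cite{St1,WY}. Alfonseca, Nazarov, Ryabogin, Stancu and Yaskin found planar counterexamples without central symmetry (see \cite{ARSY} and \cite[Section 1]{St2}), so the question is now asked for symmetric bodies. Stancu \cite{St2} has recently proved it in the plane and for symmetric bodies of revolution. She reports an independent proof of the planar case by Ryabogin, Yaskin and Zvavitch. The limit $\delta\to1/2$ leads to the fifth Busemann--Petty problem, for which Shao \cite{Sh} has given a computer-assisted solution.

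The conjecture concerns the fixed points of $\F$, and one may ask more generally what happens when $\F$ is iterated. The infinitesimal version of this iteration is the affine normal flow, which takes every convex body to an ellipsoid \cite{An,ST}. For the related intersection body operator, convergence near the ball is proved in \cite{FNRZ} and the fixed points are determined in \cite{MSY}. We know of no published convergence theorem for $\F$ at a fixed density, even in the plane. The purpose of this paper is to prove one.

Consider an orthogonal decomposition
\[
\R^n=E\oplus E_3\oplus\cdots\oplus E_k,\qquad k\geq 2,\qquad \dim E_i\geq3\ \text{ for } i\geq 3 .
\]
We call $G=G_0\times O(E_3)\times\cdots\times O(E_k)$ {\em admissible} in the following two cases.

\vskip 1mm
\noindent {\em Type I:} $E=E_1\oplus E_2$, with summands of any positive dimensions, and $G_0=O(E_1)\times O(E_2)$.

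\noindent {\em Type II:} $\dim E=2$ and $G_0=\{\pm \mathrm{Id}_E\}$.
\vskip 1mm

\noindent Our main result is the following, where $d_{BM}$ is the Banach--Mazur distance and $\B$ is the Euclidean unit ball.

\begin{thm}\label{main}
Let $G$ be admissible and $0<\delta<1/2$. Then
\[
\lim_{m\to\infty}\ \sup_K\ d_{BM}(\F^mK,\B)=1,
\]
where the supremum is over all $G$-invariant convex bodies $K\subset\R^n$. If $n=2$, or if $G$ is of type I with $\dim E_2\geq3$, then the dilates of $\F^mK$ of volume one converge to an ellipsoid in the Hausdorff metric.
\end{thm}

\begin{cor}\label{cor}
Let $G$ be admissible, $0<\delta<1/2$, and let $K$ be a $G$-invariant convex body. If $\F^mK$ is an affine image of $K$ for some $m\geq1$, then $K$ is an ellipsoid. In particular, the homothety conjecture holds for $K$.
\end{cor}

No regularity is assumed. For $k=2$ the theorem covers all symmetric planar bodies and all symmetric bodies of revolution, so Corollary \ref{cor} contains both theorems of \cite{St2}. The bodies treated there are described by a function of one variable, and here the number of variables is unrestricted. For example, one may take the unit ball of $N(\|x_1\|,\dots,\|x_k\|)$ on $(\R^3)^k$, where $N$ is any unconditional norm on $\R^k$. Type II includes every symmetric body in $\R^n$, $n\geq5$, that is invariant under $O(n-2)$. We do not settle the conjecture for general symmetric bodies in dimension $n\geq 3$.

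The proof rests on two orderings that $\F$ preserves. The first is defined by affine reflections. It is used in the manner of Alexandrov's moving planes \cite{Al}, which were applied to geometric flows by Chow and Gulliver \cite{CG}. The second compares two summands $E_1$ and $E_2$. The idea of applying the divergence theorem to two shears, and then a maximum principle to a quotient, is Stancu's \cite{St2}. Both orderings are governed by one kernel, which is nonnegative because the one-dimensional marginals of spheres in dimension at least three are log-concave.

Section \ref{sec2} collects the facts on floating bodies that we use. The kernel and the two orderings are studied in Section \ref{sec3}. Theorem \ref{main} is proved in Section \ref{sec4}.

\section{Background and notations}\label{sec2}

Throughout, $\delta\in(0,1/2)$ is fixed and all convex bodies are origin-symmetric. We write $h_K$ for the support function and $\|\cdot\|_K$ for the norm of $K$. If $K$ is strictly convex, its {\em support point} in the direction $y\neq 0$ is $\nabla h_K(y)$. We say that $K$ is $C^2_+$ if $h_K^2$ is $C^2$ with positive definite Hessian away from the origin. Convergence in $C^2$ refers to support functions on the unit sphere. Put
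\[
V_K(y,s)=\vol_n\big(\{x\in K:\ip{x}{y}\geq s\}\big).
\]
The floating body $\F K$ is the intersection of the half spaces $\{\ip{\cdot}{y}\leq s\}$ with $V_K(y,s)=\delta\,\vol_n(K)$. Clearly $\F(TK)=T\F K$ for $T\in GL(n)$.

\begin{lem}\label{reg}
Let $K$ be a convex body.

\noindent {\bf (i)} $\F K$ is strictly convex and $V_K(y,h_{\F K}(y))=\delta\,\vol_n(K)$ for all $y\ne0$. The support point of $\F K$ in the direction $y$ is the centroid of $K\cap\{\ip{\cdot}{y}=h_{\F K}(y)\}$.

\noindent {\bf (ii)} If $K$ is strictly convex, then $\F K$ has a Euclidean ball as a Minkowski summand. In particular $\partial(\F K)$ is $C^1$.

\noindent {\bf (iii)} $\F^3K$ is $C^2_+$. If $K_j\to K$ in the Hausdorff metric, then $\F K_j\to\F K$ in the Hausdorff metric and $\F^3K_j\to\F^3K$ in $C^2$.
\end{lem}

\begin{proof}
Part (i) is the theorem of Meyer and Reisner \cite[Theorem 3]{MR}. Part (ii) is proved in \cite[Section 2.3]{St2}. It is stated there for a body homothetic to its floating body, but that hypothesis is used only to know that $K$ is strictly convex.

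The continuity of $\F$ follows from (i). Suppose that $\partial L$ is $C^1$. A hyperplane meeting the interior of $L$ is transversal to $\partial L$. By polar coordinates and the implicit function theorem, the centroid of the section is a $C^1$ function of the hyperplane, with derivatives given by integrals involving the normals of $\partial L$. Hence $h_{\F L}$ is $C^2$ by (i). If $C^1$ convex bodies $L_j$ converge to $L$, their normals converge uniformly, and so $\F L_j\to\F L$ in $C^2$. Apply this to $L=\F^2K$, which is $C^1$ and strictly convex by (i) and (ii). The Hessian of $h^2_{\F^3K}$ is positive definite by (ii).
\end{proof}

By John's theorem, the continuity of $\F$ and compactness, there are constants $0<\gamma_0<\gamma<1$, depending only on $n$ and $\delta$, such that
\begin{equation}\label{gamma}
\gamma_0K\subseteq \F K\subseteq\gamma K .
\end{equation}
If $K$ is $G$-invariant, then so is its John ellipsoid. Hence $K$ can be put in John position by a positive definite map that commutes with $G$. Such a map is a scalar on each $E_i$, and in type II it preserves $E$.

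\begin{deff}
An {\em ancient orbit} is a sequence $(K_m)_{m\leq0}$ of convex bodies with $\F K_{m-1}=K_m$ for all $m\leq 0$.
\end{deff}

The members of an ancient orbit are $C^2_+$. Moreover, they inherit compactness from a single member.

\begin{lem}\label{comp}
Let $0<r<R$, and consider the ancient orbits with $r\B\subseteq K_0\subseteq R\B$. Every sequence of such orbits has a subsequence that converges, term by term in $C^2$, to an ancient orbit. There are constants $0<c<C$ such that $c\,\mathrm{Id}\leq\nabla^2h_{K_0}^2\leq C\,\mathrm{Id}$ for all such orbits.
\end{lem}

\begin{proof}
By \eqref{gamma} we have $K_0\subseteq K_m\subseteq\gamma_0^{m}K_0$. The first claim follows from Blaschke's selection theorem, a diagonal argument and Lemma \ref{reg} (iii). The second claim follows from the first.
\end{proof}

We also use two classical facts, see \cite{DJ}. Sums of independent random variables with even log-concave densities have even log-concave densities. By Khintchine's theorem, a variable with an even unimodal density whose support is $[-1,1]$ has the law of $RU$. Here $U$ is uniform on $[-1,1]$, the variable $R\in(0,1]$ is independent of $U$, and $1$ lies in the support of $R$.

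\section{Orderings preserved by the floating body}\label{sec3}

Let $\Pi=\R^2$, $W=E_3\oplus\cdots\oplus E_k$ and $H=O(E_3)\times\cdots\times O(E_k)$. We write points of $\Pi\oplus W$ as $x=(x_1,x_2,w)$ and normal vectors as $y=(y_1,y_2,\eta)$. The {\em half-turn} is the map $(x_1,x_2,w)\mapsto(-x_1,-x_2,w)$. Let
\[
\mathcal C=\{y\neq0:\ y_1,y_2\geq0\}.
\]
For $x_1,x_2\geq0$ and $y\in\mathcal C$ put
\[
c_1=x_1y_1,\quad c_2=x_2y_2,\quad c_i=\|w_i\|\,\|\eta_i\|\ \ (i\geq3),\qquad M(x,y)=\sum_{i=1}^kc_i ,
\]
where $w_i$ and $\eta_i$ are the components in $E_i$. Thus $M(x,y)$ is the maximum of $\ip{\cdot}{y}$ on the $H$-orbit of $x$.

Fix integers $p,q\geq1$. Let $\theta_1,\theta_2,\xi_1,\xi_2,\xi_3,\dots,\xi_k$ be the first coordinates of independent uniform random unit vectors in Euclidean spaces of dimensions
\[
p,\quad q,\quad p+2,\quad q+2,\quad \dim E_3,\ \dots,\ \dim E_k .
\]
In dimension $d\geq3$ such a coordinate has density proportional to $(1-s^2)^{(d-3)/2}$ on $[-1,1]$, which is log-concave. So if $M(x,y)>0$, then $\sum_i c_i\xi_i$ has an even log-concave density $g_{x,y}$, and
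\[
\mu_{x,y}=-g_{x,y}'
\]
is a {\em nonnegative} measure on $(0,\infty)$. We put $\mu_{x,y}=0$ if $M(x,y)=0$.

Integration by parts gives $\mathbb E[\theta_1\varphi(\theta_1)]=p^{-1}\mathbb E[\varphi'(\xi_1)]$ for smooth $\varphi$. For $p=1$ this is the fundamental theorem of calculus. The same holds for $\theta_2$, $\xi_2$ and $q$. Using both identities, we obtain the following equality of measures on $(0,\infty)$:
\begin{equation}\label{kernel}
\mathbb E\Big[\theta_1\theta_2\,\mathbf 1\Big\{c_1\theta_1+c_2\theta_2+\sum_{i\geq3}c_i\xi_i\geq s\Big\}\Big]\,ds=\frac{c_1c_2}{pq}\,\mu_{x,y}(ds).
\end{equation}
This is where we use $\dim E_i\geq3$ for $i\geq 3$. If $p=q=1$ and $\xi_3$ is a random sign, the left side can be negative.

Let $K\subset\Pi\oplus W$ be a $C^2_+$ body that is invariant under $H$ and the half-turn, and put
\[
\Sigma(K)=\{x\in\partial K:\ x_1,x_2>0\}.
\]

\begin{deff}
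Let $y\in\mathcal C$ and $0<t<h_K(y)$. A point $x\in\Sigma(K)$ is {\em linked} to $(y,t)$ if

\noindent {\bf (a)} $M(x,y)=t$, or

\noindent {\bf (b)} $w=0$ and $|c_1-c_2|<t<c_1+c_2$.
\end{deff}

The kernel is positive near linked points. We need this uniformly up to the boundary of $\mathcal C$.

\begin{lem}\label{pos}
Let $x^0$ be linked to $(y,t)$, and let $\mathcal U$ be a neighborhood of $x^0$ in $\Sigma(K)$. There are $c,\varepsilon>0$ such that, for all $y'\in\mathcal C$ with $\|y'-y\|<\varepsilon$,
\[
\int_{\mathcal U}\mu_{x,y'}\,dS(x)\ \geq\ c\,ds\qquad\text{on }(t-\varepsilon,t+\varepsilon),
\]
where $dS$ is surface measure.
\end{lem}

\begin{proof}
We may shrink $\mathcal U$, and we take it to be a small coordinate ball.

\vskip 1mm
\noindent{\it Case (a).} The function $M(\cdot,y)$ takes values on both sides of $t$ in $\mathcal U$. Indeed, it dominates a linear function $\ip{\cdot}{Ty}$, $T\in H$, that equals $t<h_K(y)$ at $x^0$. Such a function has no local maximum on $\partial K$ at $x^0$. On the span of $\Pi$ and the vectors $w_i^0$, the function $M(\cdot,y)$ is linear near $x^0$. A linear function has no positive local minimum on the boundary of a $C^2_+$ body. So we can fix $x^\pm\in\mathcal U$ with $M(x^-,y)<t<M(x^+,y)$.

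Choose $l$ with $c_l>0$ at $(x^0,y)$. Write $\xi_l=RU$ as in Khintchine's theorem, and let $S'=\sum_{i\neq l}c_i\xi_i$. Conditionally on $R$, the negative derivative of the density of $c_lRU+S'$ is
\[
\frac{\mathrm{law}(S'+c_lR)-\mathrm{law}(S'-c_lR)}{2c_lR}.
\]
It is nonnegative on $(0,\infty)$ for every value of $R$. For $x\in\mathcal U$ and $y'$ near $y$, the second law has no mass near $t$, because $S'-c_lR\leq M(x,y')-c_l$. Hence, near $t$, the measure $\mu_{x,y'}$ dominates a fixed multiple of the law of $S'+c_lR$.

Consider the event that $R$ and all $\xi_i$, $i\neq l$, exceed $1-\varepsilon'$. It has positive probability. On this event, $x\mapsto S'+c_lR$ is Lipschitz, with a uniform constant $\Lambda$, and is uniformly close to $M(\cdot,y)$. For small $\varepsilon'$ and $\varepsilon$, it is therefore less than $t-\varepsilon$ near $x^-$ and greater than $t+\varepsilon$ near $x^+$. On each coordinate segment from a point near $x^-$ to a point near $x^+$, it pushes length forward to a measure that is at least $\Lambda^{-1}ds$ on $(t-\varepsilon,t+\varepsilon)$. Integrating over a family of parallel segments and over the event proves the claim.

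\vskip 1mm
\noindent{\it Case (b).} At $(x^0,y)$ the sum is $c_1R_1U_1+c_2R_2U_2$. Given $R_1$ and $R_2$, its density is a trapezoid whose top is $\{|s|\leq|c_1R_1-c_2R_2|\}$. With positive probability $|c_1R_1-c_2R_2|<t$. Therefore $0<g_{x^0,y}(t)<g_{x^0,y}(0)$. Since $c_1,c_2>0$, the density $g=g_{x,y'}$ depends continuously on $(x,y')$ near $(x^0,y)$ in the uniform norm. By log-concavity,
\[
-g'(s)\geq\frac{g(s)}{s}\log\frac{g(0)}{g(s)}
\]
for almost every $s$ near $t$. The right side is bounded below by a positive constant.
\end{proof}

\subsection*{Reflections}
Let $\sigma(x_1,x_2,w)=(x_1,-x_2,w)$. For a $C^2_+$ body $K\subset\Pi\oplus W$ that is invariant under $H$ and the half-turn, define
\begin{equation}\label{Q}
Q_K(y)=\frac12\int_{-1}^1\!\int_{-1}^1(\partial_1\partial_2h_K^2)(s_1y_1,s_2y_2,\eta)\,ds_1ds_2 .
\end{equation}
This is continuous in $y\neq0$ and in $K\in C^2$. By the half-turn symmetry,
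\[
h_K^2(y)-h_K^2(\sigma y)=y_1y_2\,Q_K(y).
\]
We call $K$ {\em ordered} if $Q_K\geq0$, that is, if $h_K(y)\geq h_K(\sigma y)$ on $\mathcal C$.

Write $x^+=(|x_1|,|x_2|,w)$. If $K$ is ordered, then
\begin{equation}\label{plus}
x\in K\ \Longrightarrow\ x^+\in K .
\end{equation}
For $x_1x_2\geq0$ this is the half-turn symmetry. For $x_1x_2<0$ we may assume that $x=\sigma x^+$. Then for every $y$,
\[
\ip{x^+}{y}\leq\ip{x^+}{y^+}=\ip{x}{\sigma y^+}\leq h_K(\sigma y^+)\leq h_K(y).
\]
It follows from \eqref{plus} that $K\setminus\sigma K\subset\{x_1x_2>0\}$. It also follows that the support point in any direction $y\in\mathcal C$ has $x_1,x_2\geq0$.

\begin{lem}\label{refl}
If $K$ is ordered, then $\F K$ is ordered. Suppose in addition that $y\in\mathcal C$ and $Q_{\F K}(y)=0$. Then every $x\in\Sigma(K)$ that is linked to $(y,h_{\F K}(y))$ has its normal $\nu$ in $\mathcal C$, and $Q_K(\nu)=0$.
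\end{lem}

\begin{proof}
Let $D=K\setminus\sigma K$ and $D_+=D\cap\{x_1,x_2>0\}$. For $y'\in\mathcal C$,
\[
V_K(y',s)-V_K(\sigma y',s)=\int_D\big(\mathbf 1\{\ip{x}{y'}\geq s\}-\mathbf 1\{\ip{\sigma x}{y'}\geq s\}\big)\,dx .
\]
The set $D$ is invariant under $H$ and the half-turn. We average over both and use \eqref{kernel} with $p=q=1$. This gives
\begin{equation}\label{diff}
\big(V_K(y',s)-V_K(\sigma y',s)\big)\,ds=4y_1'y_2'\int_{D_+}x_1x_2\,\mu_{x,y'}(ds)\,dx\ \geq0 .
\end{equation}
By Lemma \ref{reg} (i), $\F K$ is ordered.

Let $x$ be linked to $(y,t)$, where $t=h_{\F K}(y)$, and suppose that $\sigma x\notin K$. Then $D_+$ contains $\{\rho x':x'\in\mathcal U,\ 1-\varepsilon<\rho<1\}$ for some neighborhood $\mathcal U$ of $x$ and some $\varepsilon>0$. The measure $\mu_{\rho x',y'}$ is a rescaling of $\mu_{x',y'}$. So Lemma \ref{pos}, formula \eqref{diff} and continuity in $s$ give
\[
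V_K(y',s)-V_K(\sigma y',s)\geq c\,y_1'y_2'
\]
for $(y',s)$ near $(y,t)$. Since $Q_{\F K}(y)=0$, we have $h_{\F K}(\sigma y)=t$, and we may take $s=h_{\F K}(\sigma y')$. As $V_K$ is Lipschitz in $s$, we obtain $h_{\F K}(y')-h_{\F K}(\sigma y')\geq c'y_1'y_2'$. This contradicts $Q_{\F K}(y)=0$.

Thus $K$ contains $(x_1,-x_2,w)$, and hence also $(-x_1,x_2,w)$. Since $x$ is the only maximizer of $\ip{\cdot}{\nu}$ on $K$, we get $\nu_1,\nu_2>0$. Finally $h_K(\sigma\nu)\geq\ip{\sigma x}{\sigma\nu}=h_K(\nu)$, so $Q_K(\nu)=0$.
\end{proof}

\subsection*{Comparison of two summands}
Now let $G$ be of type I, with $p=\dim E_1$ and $q=\dim E_2$, and let $K\subset\R^n$ be $G$-invariant and $C^2_+$. Fix unit vectors $e\in E_1$ and $f\in E_2$, and identify their span with $\Pi$. We write $\Sigma(K)$ for $\Sigma(K\cap(\Pi\oplus W))$.

By invariance, the $E_i$-component of $\nabla(h_K^2/2)(y)$ is $b_i(y)$ times the $E_i$-component of $y$, where $b_i$ is $G$-invariant. On $\Pi\oplus W$,
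\[
b_1(y)=\frac12\int_0^1(\partial_1^2h_K^2)(sy_1,y_2,\eta)\,ds,
\]
and there is a similar formula for $b_2$. Hence
\[
\omega_K=b_1/b_2
\]
is positive, and it is continuous in $y\neq0$ and in $K\in C^2$. Through the Gauss map we also regard $\omega_K$ as a function on $\partial K$. Dilating the summands $E_i$ separately multiplies the range of $\omega_K$ by a constant.

\begin{lem}\label{block}
If $\omega_K\leq\lambda$, then $\omega_{\F K}\leq\lambda$. If in addition $y\in\mathcal C$ and $\omega_{\F K}(y)=\lambda$, then $\omega_K(x)=\lambda$ at every $x\in\Sigma(K)$ that is linked to $(y,h_{\F K}(y))$. The same holds with both inequalities reversed.
\end{lem}

\begin{proof}
The outer unit normal $\nu$ of $K$ at $x$ satisfies
\[
\ip{\nu}{e}=a(x)\ip{x}{e},\qquad \ip{\nu}{f}=a(x)\,\omega_K(x)\ip{x}{f},
\]
where $a=h_K(\nu)/b_1(\nu)$ is positive, continuous and $G$-invariant. Let $y\in\mathcal C$ with $y_1y_2>0$, let $t=h_{\F K}(y)$, and let $A$ be the $(n-1)$-dimensional volume of $K\cap\{\ip{\cdot}{y}=t\}$. Denote by $b_i'$ the coefficients belonging to $\F K$.

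Following \cite[Section 3]{St2}, we apply the divergence theorem on the cap $K\cap\{\ip{\cdot}{y}\geq t\}$ to the divergence-free fields $\ip{x}{f}e$ and $\ip{x}{e}f$. The centroid of the base of the cap is $\nabla h_{\F K}(y)$. We obtain
\begin{equation}\label{flux}
\frac{A\,y_1y_2}{t\,\|y\|}\,(\lambda b_2'-b_1')(y)=\Psi(y,t),
\end{equation}
where
\[
\Psi(y,s)=\int_{\partial K}a\,(\lambda-\omega_K)\,\ip{x}{e}\ip{x}{f}\,\mathbf 1\{\ip{x}{y}\geq s\}\,dS(x).
\]
The function $\Psi$ is continuous in $s$. Averaging over $G$ and using \eqref{kernel}, we get
\[
\Psi(y,s)\,ds=C_{p,q}\,y_1y_2\int_{\Sigma(K)}a\,(\lambda-\omega_K)\,x_1^{p+1}x_2^{q+1}\,\mu_{x,y}(ds)\,dS(x)
\]
with a constant $C_{p,q}>0$. Thus $\Psi\geq0$, and $\omega_{\F K}\leq\lambda$ by \eqref{flux}, continuity and invariance.

Now let $y\in\mathcal C$ be arbitrary, and suppose that $\omega_K<\lambda$ at a point linked to $(y,h_{\F K}(y))$. By Lemma \ref{pos}, $\Psi(y',h_{\F K}(y'))\geq c\,y_1'y_2'$ for $y'\in\mathcal C$ near $y$. We divide \eqref{flux} by $y_1'y_2'$ and let $y'\to y$. This gives $\omega_{\F K}(y)<\lambda$. The reversed inequalities are proved in the same way.
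\end{proof}

\section{Iterated floating bodies and ellipsoids}\label{sec4}

We will show that every ancient orbit of $G$-invariant bodies consists of ellipsoids. By Lemmas \ref{refl} and \ref{block}, equality in either ordering at one point forces equality at the linked points of the preceding body. We first prove that equality then spreads over a whole quarter of the plane $\Pi$. The {\em eccentricity} of a symmetric planar body is the ratio of its circumradius to its inradius.

\begin{prp}\label{spread}
Let $(L_m)_{m\leq0}$ be $C^2_+$ bodies in $\Pi\oplus W$, invariant under $H$ and the half-turn, such that $\gamma_0L_{m-1}\subseteq L_m\subseteq\gamma L_{m-1}$. Assume that the sections $L_m\cap\Pi$ have bounded eccentricity. Let $Y_m\subseteq\mathcal C$ be relatively closed cones with $Y_0\neq\emptyset$, and let $Z_m$ be the set of points of $\Sigma(L_m)$ whose normal lies in $Y_m$. Suppose that for all $m$:

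\noindent {\bf (i)} the support point of $L_m$ in any direction $y\in Y_m$ has $x_1,x_2\geq0$;

\noindent {\bf (ii)} if $y\in Y_m$, every point of $\Sigma(L_{m-1})$ linked to $(y,h_{L_m}(y))$ lies in $Z_{m-1}$;

\noindent {\bf (iii)} at every $x\in Z_m\cap\Pi$ the normal is parallel to $x$.

\noindent Then, for all sufficiently negative $m$, the arc $\Sigma(L_m)\cap\Pi$ is a quarter of a circle centered at the origin and is contained in $Z_m$.
\end{prp}

\begin{proof}
\noindent{\it Step 1: some $Z_m$ meets $\Pi$.} Let $y\in Y_m$ and $t=h_{L_m}(y)$. Let $z=(z_1,z_2,w)$ be the support point of $L_m$ in the direction $y$. Then $z_1,z_2\geq0$ and $M(z,y)=t$. By symmetry and convexity, both $(0,0,w)$ and $(z_1,z_2,0)$ lie in $L_m$.

Let $\Sigma'$ be the set of points of $\Sigma(L_{m-1})$ whose $W$-component is $sw$ for some $s\in[0,1]$. It is connected, because the points $(0,0,sw)$ are interior to $L_{m-1}$. Moving from $z$ in the direction $(1,1,0)$, we reach a point of $\Sigma'$ with $M(\cdot,y)\geq t$. So either $\Sigma'$ contains a point with $M(\cdot,y)=t$, or $M(\cdot,y)>t$ on all of $\Sigma'$. In the second case $M(\cdot,y)>t$ on the arc $\Sigma(L_{m-1})\cap\Pi$. This forces $y_1,y_2>0$, and the point of the arc with $c_1=c_2$ is linked to $(y,t)$. In both cases (ii) gives a point of $Z_{m-1}$ with $W$-component $sw$, and
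\[
\|(0,0,sw)\|_{L_{m-1}}\leq\gamma\,\|(0,0,w)\|_{L_m}.
\]

Repeating this, we may assume that $\|(0,0,w)\|_{L_m}<1-\gamma$. Then $\ip{w}{\eta}<(1-\gamma)t$, and so $z_1y_1+z_2y_2>\gamma t$. As $\gamma^{-1}(z_1,z_2,0)\in L_{m-1}$, the arc $\Sigma(L_{m-1})\cap\Pi$ contains a point with $M(\cdot,y)>t$. The same alternative, applied to this arc alone, gives a point of $Z_{m-1}\cap\Pi$.

\vskip 1mm
\noindent{\it Step 2: arcs of $Z_m\cap\Pi$ produce arcs of $Z_{m-1}\cap\Pi$.} Let $J\subseteq(0,\pi/2)$ be an interval, possibly a single point, and let $t>0$. Suppose that $ty_\phi\in Z_m$ for all $\phi\in J$, where $y_\phi=(\cos\phi,\sin\phi,0)$. By (iii), $y_\phi\in Y_m$ and $h_{L_m}(y_\phi)=t$.

Fix $\phi_0\in J$. There is a point $x$ on the arc $\Sigma(L_{m-1})\cap\Pi$ with
\begin{equation}\label{tri}
|c_1-c_2|<t<c_1+c_2
\end{equation}
for $y=y_{\phi_0}$. To see this, start at a point with $c_1+c_2>t$. If, say, $c_1-c_2\geq t$ there, move towards the $x_2$-axis until just past the last point with $c_1-c_2=t$. Put $\varrho=\|x\|>t$, and define $\alpha\in(0,\pi/2)$ by $\cos\alpha=t/\varrho$. Let $\beta=\pi/2-\alpha$.

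For $y=y_\phi$, the point $\varrho y_\psi$ satisfies \eqref{tri} exactly when
\[
|\phi-\alpha|<\psi<\frac{\pi}{2}-|\phi-\beta| .
\]
The union of these nonempty intervals over $\phi\in J$ is the interval
\begin{equation}\label{Jprime}
J'=\Big(\mathsf{dist}(\alpha,J),\ \frac{\pi}{2}-\mathsf{dist}(\beta,J)\Big).
\end{equation}
The set of $\psi\in J'$ with $\varrho y_\psi\in Z_{m-1}$ is nonempty and closed in $J'$. It is also open. Indeed, \eqref{tri} is an open condition, so by (ii) the nearby points of $\Sigma(L_{m-1})\cap\Pi$ lie in $Z_{m-1}$, and by (iii) they have the same norm. Hence $\varrho y_\psi\in Z_{m-1}$ for all $\psi\in J'$.

\vskip 1mm
\noindent{\it Step 3: the arcs grow.} There is $\varepsilon>0$, independent of $m$, with $\alpha,\beta\geq\varepsilon$. Indeed, $t/\varrho$ is bounded below, since the eccentricities are bounded and $\gamma_0L_{m-1}\subseteq L_m$. On the other hand, $x/\varrho$ is the normal of $L_{m-1}$ at $x$, and so
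\[
\gamma\varrho\geq h_{L_m}(x/\varrho)\geq\ip{ty_{\phi_0}}{x/\varrho}>t^2/\varrho=\varrho\cos^2\alpha .
\]

Let $u$ and $v$ be the distances from $J$ to $0$ and to $\pi/2$, so that $u+v+|J|=\pi/2$. By \eqref{Jprime},
\[
\frac{\pi}{2}-|J'|=\max\{0,u-\alpha,v-\beta\}+\max\{0,u-\beta,v-\alpha\}.
\]
We have $(u-\alpha)+(u-\beta)\leq u-|J|$, and similarly for $v$. Every other nonzero combination is at most $u+v-\varepsilon$. Consequently
\[
|J'|\geq\min\big\{\pi/2,\ |J|+\min\{\varepsilon,|J|\}\big\}.
\]
Also $|J'|>0$ in all cases. Starting with the point found in Step 1, the intervals therefore equal $(0,\pi/2)$ after finitely many steps, and they remain so.
\end{proof}

\begin{prp}\label{typeII}
Let $G$ be of type II, and let $(K_m)$ be an ancient orbit of $G$-invariant bodies. There is an inner product on $E$ for which all $K_m$ are invariant under $O(E)$.
\end{prp}

\begin{proof}
Fix an inner product on $E$, and let $\mathsf J$ be the rotation of $E$ by $\pi/2$. For a unit vector $u\in E$ and $\lambda\geq1$ put
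\[
a=\lambda u+\mathsf Ju,\qquad b=\lambda u-\mathsf Ju .
\]
We identify $E$ with $\Pi$ by writing $y=y_1a+y_2b+\eta$, $x_1=\ip{x}{a}$ and $x_2=\ip{x}{b}$. A body that is ordered in these coordinates is called {\em $(u,\lambda)$-ordered}. Since $\F$ commutes with linear maps, it preserves this property by Lemma \ref{refl}. We note three facts about a $G$-invariant $C^2_+$ body $K$.

First, $\partial_1\partial_2=\lambda^2\partial_u^2-\partial_{\mathsf Ju}^2$. So if $c\,\mathrm{Id}\leq\nabla^2h_K^2\leq C\,\mathrm{Id}$, then by \eqref{Q} the body $K$ is $(u,\lambda)$-ordered for all $u$ and all $\lambda\geq\sqrt{C/c}$.

Second, if $K$ is $(u,\lambda)$-ordered for all $u$, then $h_K(\mathsf Ju)\leq\lambda h_K(u)$ for all $u$, as one sees by taking $y_1=y_2$ and $\eta=0$. The section $K\cap E$ is also the projection of $K$ onto $E$. The directions in which $h_K$ is smallest and largest on the unit circle need not be orthogonal, but the inequality still bounds the eccentricity of $K\cap E$ by $\sqrt{1+\lambda^2}$.

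Third, if $K$ is $(u,1)$-ordered for all $u$, then it is $O(E)$-invariant. Indeed, replacing $u$ by $\mathsf Ju$ reverses the inequality, so $K$ is invariant under every reflection of $E$.

\vskip 1mm
\noindent{\it Step 1: a limit orbit.} Let $T_m$ put $K_m$ in John position and commute with $G$. By Lemma \ref{comp} and the first fact, $T_mK_m$ is $(u,\lambda_0)$-ordered for all $u$, with $\lambda_0$ independent of $m$. Then so is $T_mK_0$. By the second fact, the maps $T_m|_E$ have bounded condition numbers. Hence there are maps $S_m$, scalar on $E$ and on each $E_i$, with $r\B\subseteq S_mK_m\subseteq R\B$ for fixed $r,R>0$. By Lemma \ref{comp} we can choose $m_j\to-\infty$ such that
\[
S_{m_j}K_{m_j+m}\to L_m\quad\text{in } C^2\qquad\text{for every } m\leq0,
\]
where $(L_m)$ is an ancient orbit. The maps $S_m$ do not affect the orderings. The sections $L_m\cap E$ have bounded eccentricity.

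\vskip 1mm
\noindent{\it Step 2: the critical reflection.} Take any inner product on $E$. Let $\lambda_*\geq1$ be the least number such that all $K_m$ are $(u,\lambda)$-ordered for all $u$ and all $\lambda\geq\lambda_*$. It is finite by Step 1, Lemma \ref{comp} and the first fact. All $L_m$ are $(u,\lambda_*)$-ordered for all $u$. We claim that if $\lambda_*>1$, then for all sufficiently negative $m$ the sections $L_m\cap E$ are mutually homothetic ellipses of eccentricity $\lambda_*$.

There is a unit vector $u$ such that $Q_{L_0}$, computed for $(u,\lambda_*)$, has a zero. Otherwise, by continuity and compactness, there is $\varepsilon>0$ such that $K_{m_j}$ is $(u,\lambda)$-ordered for all $u$, all $\lambda\in[\lambda_*-\varepsilon,\lambda_*]$ and all large $j$. By Lemma \ref{refl} the same then holds for every $K_m$, contrary to the definition of $\lambda_*$.

Use the coordinates of $(u,\lambda_*)$ and put $Y_m=\{y\in\mathcal C:Q_{L_m}(y)=0\}$. Since $Q_{L_0}$ is even in $y_1$ and $y_2$, the set $Y_0$ is nonempty. Hypotheses (i) and (ii) of Proposition \ref{spread} follow from \eqref{plus} and Lemma \ref{refl}.

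To check (iii), let $x\in Z_m\cap\Pi$ have normal $y\in\Pi$, and write $h=h_{L_m}$. If $y_2=0$, then $Q_{L_m}(y)$ is a positive multiple of $\partial_2h(y)=x_2>0$, which is impossible. Similarly $y_1\neq0$. Thus $y$ is an interior minimum point of $h-h\circ\sigma$ on $\mathcal C$, and so the support point in the direction $\sigma y$ is $\sigma x$. Since $L_m$ is also ordered for all rotations of $u$, the function
\[
s\mapsto h(e^{s\mathsf J}y)-h(e^{s\mathsf J}\sigma y)
\]
is nonnegative. It vanishes at $s=0$. We have $\mathsf Ja=\kappa'a-\kappa b$ and $\mathsf Jb=\kappa a-\kappa'b$, where $\kappa=(\lambda_*+\lambda_*^{-1})/2$ and $\kappa'=(\lambda_*-\lambda_*^{-1})/2$. The derivative of the function at $s=0$ is therefore $2\kappa(x_1y_2-x_2y_1)$. It vanishes, which is (iii).

By Proposition \ref{spread}, for all sufficiently negative $m$ the function $h_{L_m}(y_1a+y_2b)$ is a multiple of $\sqrt{y_1^2+y_2^2}$ on $\{y_1,y_2\geq0\}$ and is invariant under $\sigma$. Hence $L_m\cap E$ is an ellipse with axes $u$ and $\mathsf Ju$, and $h_{L_m}(\mathsf Ju)=\lambda_*h_{L_m}(u)$. This proves the claim.

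\vskip 1mm
\noindent{\it Step 3: choice of the inner product.} If $\lambda_*=1$ for the original inner product, we are done by the third fact. Otherwise, choose the inner product in which the ellipses of Step 2 are circles. The orbit $(L_m)$ does not depend on this choice. By the claim, the new value of $\lambda_*$ must be $1$.
\end{proof}

\begin{prp}\label{typeI}
Let $G$ be of type I, and let $(K_m)$ be an ancient orbit of $G$-invariant bodies. After one dilation of $E_2$, all $K_m$ are invariant under $O(E_1\oplus E_2)$.
\end{prp}

\begin{proof}
Let $I_m$ be the range of $\omega_{K_m}$. By Lemma \ref{block}, $I_m\subseteq I_{m-1}$. By Lemma \ref{comp}, applied in John position, the ratio $\max I_m/\min I_m$ is bounded. So as $m\to-\infty$ the intervals $I_m$ converge to an interval $[\lambda_-,\lambda_+]\subset(0,\infty)$.

Consider $h_{K_m}^2(e\cos s+\sqrt\lambda f\sin s)$ for $s\in[0,\pi/2]$. Its derivative has the sign of $\lambda-\omega_{K_m}$. Taking for $\lambda$ the endpoints of $I_m$, we see that
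\begin{equation}\label{axes}
h_{K_m}^2(e)/h_{K_m}^2(f)\in I_m .
\end{equation}
Hence there are maps $S_m$, scalar on $E_1\oplus E_2$ and on the other $E_i$, with $r\B\subseteq S_mK_m\subseteq R\B$. As in Step 1 above, we obtain a limit orbit $(L_m)$. The range of every $\omega_{L_m}$ is exactly $[\lambda_-,\lambda_+]$, and the sections $L_m\cap\Pi$ have bounded eccentricity.

Dilate $E_2$ so that $\lambda_+=1$, and put $Y_m=\{y\in\mathcal C:\omega_{L_m}(y)=1\}$. We apply Proposition \ref{spread} to the bodies $L_m\cap(\Pi\oplus W)$. Hypothesis (i) holds by symmetry, (ii) is Lemma \ref{block}, and (iii) says that $b_1=b_2$ on $Y_m$. Thus $\omega_{L_m}=\lambda_+$ on $\Sigma(L_m)\cap\Pi$ for all sufficiently negative $m$. The same argument applies to $\lambda_-$. Therefore $\lambda_-=\lambda_+$.

So, after the dilation, $b_1=b_2$ for every $K_m$. This means that $h_{K_m}$ is constant along all rotations of $E_1\oplus E_2$, and the proposition follows.
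\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
\noindent{\it Ancient orbits.} Let $(K_m)$ be an ancient orbit of $G$-invariant bodies. By Proposition \ref{typeII} or Proposition \ref{typeI}, after a linear change of variables all $K_m$ are invariant under $O(E)\times O(E_3)\times\cdots\times O(E_k)$. If $k\geq3$, this group is again admissible of type I, with $E$ and $E_3$ as its first two summands. Repeated use of Proposition \ref{typeI} shows that all $K_m$ are ellipsoids.

\vskip 1mm
\noindent{\it Convergence in the Banach--Mazur distance.} Suppose that there are $G$-invariant bodies $K^{(j)}$, integers $m_j\to\infty$ and $\varepsilon>0$ with $d_{BM}(\F^{m_j}K^{(j)},\B)\geq1+\varepsilon$. We may assume that $\F^{m_j}K^{(j)}$ is in John position. By \eqref{gamma} and a diagonal argument, along a subsequence $\F^{m_j+m}K^{(j)}$ converges for every $m\leq0$. The limits form an ancient orbit of $G$-invariant bodies whose last member is not an ellipsoid. This is a contradiction.

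\vskip 1mm
\noindent{\it Convergence in the Hausdorff metric.} Let $K_m=\F^mK$ for $m\geq3$, and let $T_m$ put $K_m$ in John position and commute with $G$. By the previous step $T_mK_m\to\B$. Every limit point of $T_mK_{m-3}$ is an ellipsoid whose third floating body is $\B$, and so it is a fixed ball. By Lemma \ref{reg} (iii), $T_mK_m\to\B$ in $C^2$.

Let $n=2$. By the first fact in the proof of Proposition \ref{typeII}, $T_mK_m$ is $(u,\lambda_m)$-ordered for all $u$, where $\lambda_m\to1$. By Lemma \ref{refl}, the same holds for $T_mK_j$ whenever $j\geq m$. Rescale the bodies $T_mK_j$ to have area $\pi$. By the second fact they form a precompact family. Every limit of them as $m\to\infty$, with $j\geq m$, satisfies the inequality $h(y)\geq h(\sigma y)$ for all $u$ with $\lambda=1$. As in the third fact, such a limit is the unit disk. Hence, for large $m$, all $K_j$ with $j\geq m$ are, after normalization of the area, within a factor $1+o(1)$ of the same ellipse. The normalized bodies therefore converge to an ellipse.

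Finally let $G$ be of type I with $\dim E_2\geq3$. Then Lemma \ref{block} applies to the pair $(E_1,E_i)$ for every $i\geq2$. The ranges of $b_1/b_i$ for $K_m$ decrease with $m$, and the ratio of their endpoints tends to $1$. So they shrink to a positive number. By \eqref{axes}, the ratios $h_{K_m}(e_1)/h_{K_m}(e_i)$ have positive limits, where $e_i\in E_i$ are unit vectors. Since $T_m$ is scalar on each $E_i$ and $T_mK_m\to\B$, the maps $(\det T_m)^{-1/n}T_m$ converge to an invertible map. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both $K$ and $\F^mK$ are centered at the origin, so $\F^mK=TK$ for some $T\in GL(n)$. Then $\F^{jm}K=T^jK$ for all $j$, and Theorem \ref{main} gives $d_{BM}(K,\B)=1$.
\end{proof}

\end{document}
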